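# Multiplication of weak equivalence classes is discontinuous for every group with a nonabelian free subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved that multiplication of weak equivalence classes of probability-measure-preserving (p.m.p.) actions is discontinuous for Zariski dense subgroups of $\mathrm{SL}_m(\mathbb Z)$. He left open the case of an arbitrary countable group containing a nonabelian free group. We settle that case. Our criterion also applies to free Burnside groups of large odd exponent and to finitely generated residually finite groups of cost greater than one. In all these cases the points of discontinuity are dense among the free classes.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. Let $\mathcal W_\Gamma$ be the space of weak equivalence classes of p.m.p. actions of $\Gamma$ on atomless standard spaces, with the compact metrizable topology of Abért and Elek [AE]. The free classes form a closed subspace $\mathcal{FW}_\Gamma$. Products of actions make $\mathcal W_\Gamma$ a semigroup, and Burton and Kechris [BK, Problem 10.36] asked whether its multiplication is continuous.

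To my knowledge, the best previous results are the following.

* Burton, Kechris and Tamuz proved continuity when $\Gamma$ is amenable [BK, Theorem 10.37].
* Bernshteyn [Be] treated subgroups $\Gamma\le \mathrm{SL}_m(\mathbb Z)$, $m\geq2$, that are Zariski dense in $\mathrm{SL}_m(\mathbb R)$. He proved that squaring, and multiplication by a suitable fixed class, are discontinuous on $\mathcal{FW}_\Gamma$.

Bernshteyn suggested that continuity characterizes amenability. He pointed out that discontinuity was unknown even for general groups containing a nonabelian free group.

**Theorem A.** *Let $\Gamma$ be a countable group containing one of the following:*

* (a) *a nonabelian free group;*
* (b) *a free Burnside group $B(2,n)$, with $n$ odd and larger than an absolute constant;*
* (c) *a finitely generated residually finite group of cost greater than $1$.*

*Then there are free mixing p.m.p. actions $X,Y_1,Y_2,\dots$ of $\Gamma$ such that:*

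1. *$[Y_n]$ converges to a class $\mathfrak a$, but $[X\times Y_n]$ does not converge to $[X]\times\mathfrak a$;*
2. *each of the self-maps $\mathfrak c\mapsto[X]\times\mathfrak c$ and $\mathfrak c\mapsto\mathfrak c\times\mathfrak c$ of $\mathcal{FW}_\Gamma$ has a dense set of discontinuity points.*

By the Tits alternative, (a) contains Bernshteyn's theorem. It also shows that **for a countably infinite linear group over any field, $\mathcal W_\Gamma$ is a topological semigroup if and only if $\Gamma$ is amenable**.

Parts (b) and (c) give examples with no nonabelian free subgroup. By [G2], part (c) covers all finitely generated residually finite groups with positive first $\ell^2$-Betti number, including the torsion groups of [LO]. We do not settle the conjecture for all nonamenable groups.

Theorem A follows from a probabilistic criterion. For a finite symmetric set $S\subseteq\Gamma\setminus\{1\}$, not necessarily generating, $\mathrm{Cay}(\Gamma,S)$ has edges $\{v,vs\}$ with $s\in S$. Let $Z=[0,1]^\Gamma$ be the Bernoulli shift. A *forest on $S$* will mean an equivariant measurable map from $Z$ to the acyclic subgraphs of $\mathrm{Cay}(\Gamma,S)$ with vertex set $\Gamma$. It is a *$p$-forest* if it contains each edge with probability at least $p$.

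**Theorem B.** *For every $p_0>0$ there is $d_0$ with the following property. If $\Gamma$ has a $p_0$-forest on a set $S_0$ with $|S_0|\ge d_0$, then the conclusions of Theorem A hold for $\Gamma$.*

**Outline.** Co-inducing Bernshteyn's examples does not directly work. For $F_2\le F_2\times\mathbb Z$, the action co-induced from $a$ restricts to $a^{\mathbb Z}$, which already has $a\times a$ as a factor.

Instead, $Y_n$ will be a Markov chain on a forest. Its spins consist of a sign and an element of a large finite group. The action $X$ will be Gaussian. We design a finite statistical test that certain functions on $X\times Y_n$ pass. A Friedgut–Kalai–Naor argument forces any functions passing it to depend essentially on a single spin. If they use only boundedly much information about $X$, they can depend only on the sign of that spin, and this gives a parity contradiction.

The use of step functions and quasirandom expanders comes from [Be]. The use of random forests in place of free subgroups follows Epstein and Monod [EM].

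All Hilbert spaces are real, and $L^2_0$ denotes the functions of mean zero.

## 2. Forests

*Proof that Theorem B implies Theorem A.* A $p$-forest on a subgroup extends to $\Gamma$ by applying the same rule on every left coset. So it suffices to treat the three kinds of subgroup.

(a) Use the Cayley tree of a free subgroup of large finite rank.

(b) Fix $r\geq 2$ with $2r\ge d_0(1/4)$. For large odd $n$, the group $B(r,n)$ embeds in $B(2,n)$ [Sh]. Choose $k$ with
$$\sum_{j\ge1}2kj(2r)^j2^{-kj}\le \tfrac14 .$$
For all sufficiently large odd $n$, every nonempty reduced word that is trivial in $B(r,n)$ contains a nonempty subword $u^k$. This is due to Novikov and Adian, and also follows from the main theorem of [Co].

Take Bernoulli$(1/2)$ bond percolation on the standard Cayley graph. Delete every edge lying on an open path with distinct edges whose label has the form $u^k$. No cycle survives, and a union bound shows that we obtain a $1/4$-forest.

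(c) Suppose the group has $r$ generators and cost $1+c$, with $c>0$. A subgroup of index $m$ has a symmetric generating set of size at most $2rm$, and has cost $1+cm$ [G1]. Its free minimal spanning forest is a factor of i.i.d. labels and has expected degree at least twice the cost [EM, Proposition 4.1]. Hence at least $cm$ generators have edge probability at least $c/(2r)$. Restrict to these generators and take $m$ large. ∎

Let $\rho(S)$ be the norm of $|S|^{-1}\sum_{s\in S}s$ in the regular representation. The adjacency operator of a forest with degrees at most $|S|$ has norm at most $2\sqrt{|S|}$. Taking expectations of its quadratic form on nonnegative vectors shows that a $p$-forest on $S$ gives
$$\rho(S)\le \frac{2}{p\sqrt{|S|}}. \tag{1}$$

**Lemma 1.** *Fix $p_0>0$ and an even $d$. Suppose $\Gamma$ has a $p_0$-forest on $S_0$, with $|S_0|$ sufficiently large in terms of $p_0,d$. Then there is a symmetric set $S$ of size $d$, containing neither $1$ nor an involution, such that*
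$$|S\cap gS|\le6\qquad(g\ne1), \tag{2}$$
*and there is a forest on $S$ with every edge probability equal to $p_0/4$.*

*Proof.* The elements with finite conjugacy class form an amenable normal subgroup. If $B\subseteq S_0$ lies in one of its cosets, then $\sum_{b\in B}b$ has norm $|B|$ in the regular representation. Thus $|B|\le2\sqrt{|S_0|}/p_0$ by (1). So there is a set $S_1\subseteq S_0$ of at least $p_0\sqrt{|S_0|}/2$ elements lying in distinct cosets.

For distinct $s,s'\in S_1$, the equation $(s\gamma)^2=(s'\gamma)^2$ is equivalent to $\gamma^{-1}(s'^{-1}s)\gamma=s's^{-1}$. Its solution set is empty or a coset of a subgroup of infinite index. By B. H. Neumann's lemma, finitely many such cosets cannot cover $\Gamma$. Choose $\gamma$ so that the elements of $S_1\gamma$ have distinct squares.

Greedily choose $a_1,\dots,a_{d/2}\in S_1\gamma$ with $a_j^2\neq1$, so that $a_j$ is not a product of at most three earlier letters $a_i^{\pm1}$. Put $S=\{a_j^{\pm1}\}$.

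Consider the representations $g=xy^{-1}$ of some $g\neq1$, with $x,y\in S$. Call the larger of the two indices the height. At most four representations have minimal height. By the greedy choice, a representation of greater height $j$ must use index $j$ twice, so that $g=a_j^{\pm2}$. There are at most two of these. This proves (2).

Let $\mathcal F_0$ be the given forest. Join $(v,0)$ to $(u\gamma,1)$ whenever $\{v,u\}\in\mathcal F_0$. This graph is isomorphic to the bipartite double cover of $\mathcal F_0$, so it is acyclic. Choose independent fair bits $b(v)$ and take the induced subgraph on the vertices $(v,b(v))$, identified with $\Gamma$. Each edge $\{v,va_j\}$ appears with probability at least $p_0/4$. Discard the other edges and thin independently. ∎

**Lemma 2.** *For $p,\eta\in(0,1)$ there is $\kappa\in(0,1)$ such that the following holds for all sufficiently large $d$. If $|S|=d$ and some forest on $S$ has all edge probabilities equal to $p$, then some forest $\mathcal T$ on $S$ satisfies*
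$$\left\|\frac{\deg_{\mathcal T}(1)}{\kappa d}-1\right\|_4\le\frac\eta2. \tag{3}$$

*Proof.* Fix a small $\delta>0$. Take $m=\lceil p^{-2}\delta^{-3}\rceil$ independent copies $\mathcal F_i$ of the forest. The variables $\Delta_i(v)=\deg_{\mathcal F_i}(v)/(pd)$ have mean $1$ and lie in $[0,1/p]$. Let $\chi_i(v)$ be the indicator of the event
$$\Delta_i(v)\ge\delta\quad\text{and}\quad\sum_j\Delta_j(v)\le(1+\delta)m.$$
Chebyshev's inequality gives $\mathbb E[\Delta_i(v)(1-\chi_i(v))]\le2\delta$.

Given the forests, each vertex $v$ independently chooses at most one index, choosing $i$ with probability $\chi_i(v)\Delta_i(v)/((1+\delta)m)$. If both endpoints of an edge $\{u,v\}\in\mathcal F_i$ choose $i$, retain it independently with probability $\delta^2/(\Delta_i(u)\Delta_i(v))$. Every component of the resulting graph $\mathcal T$ lies in one $\mathcal F_i$, so $\mathcal T$ is a forest.

Put $\kappa=p\delta^2/((1+\delta)m)$. Given the forests and the choice at $1$, the degree of $1$ is a sum of at most $d$ independent indicators, with conditional mean at most $\kappa d$. By invariance,
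$$\mathbb E\deg_{\mathcal T}(1)=\frac{\kappa}{(1+\delta)p}\,\mathbb E\sum_{u:\{1,u\}\in\mathcal F_1}\chi_1(1)\chi_1(u)\ge\frac{1-4\delta}{1+\delta}\,\kappa d.$$
So the conditional mean is within $(5\delta)^{1/4}\kappa d$ of $\kappa d$ in $L^4$. The degree is within $O(\sqrt d)$ of its conditional mean in $L^4$. Choose $\delta$ small and then $d$ large. ∎

## 3. The actions

### Parameters

Put $p=p_0/4$. Choose $\eta>0$ sufficiently small in terms of $p$, and take $\kappa$ from Lemma 2. Set
$$t=(\eta\kappa/10)^2,\qquad\theta=t^3,\qquad\lambda_1=\kappa t^3,\qquad\lambda_2=\kappa t^4.$$
Note that
$$\theta^{3/2}=\eta\lambda_2/10. \tag{4}$$
Next choose $d$ sufficiently large, with $d-1$ a prime congruent to $1$ modulo $4$. The notation $o(1)$ always refers to $d\to\infty$ with the preceding parameters fixed, uniformly in all other data.

Finally take $d_0$ from Lemma 1. Fix the resulting set $S$, a forest $\mathcal F$ on $S$ with edge probabilities $p$, and a forest $\mathcal T$ on $S$ satisfying (3). Write $\rho=\rho(S)$ and let $\mu$ be the uniform measure on $S$. In any orthogonal representation of $\Gamma$, put
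$$M=\frac1d\sum_{s\in S}s.$$

By [LPS], there are primes $r_n\to\infty$ and maps $s\mapsto\sigma_s$ from $S$ to $G_n=\mathrm{PSL}_2(\mathbb F_{r_n})$, with $\sigma_{s^{-1}}=\sigma_s^{-1}$, such that
$$\Big\|\frac1d\sum_s\sigma_s\Big\|\le\frac2{\sqrt d} \tag{5}$$
in every orthogonal representation of $G_n$ without nonzero invariant vectors. By Frobenius's bound, every nontrivial representation of $G_n$ has dimension at least $D_n=(r_n-1)/2$. The maps $s\mapsto\sigma_s$ need not respect the relations of $\Gamma$.

### Markov chains on forests

Let $\Sigma=\{\pm1\}\times G_n$, with uniform measure. The group $G_n$ acts by left multiplication on the second coordinate.

For a forest $\mathcal G$ on $S$ and $0<\vartheta<1$, let $Y_n(\mathcal G,\vartheta)$ be the shift action on pairs $(z,\xi)\in Z\times\Sigma^\Gamma$, with the following measure. The point $z$ has the product law. Given $z$, the *spins* $\xi_v=(\varepsilon_v,\omega_v)$ form a Markov chain indexed by $\mathcal G(z)$. Different trees are independent and each spin is uniform. Along an edge from $v$ to $vs$, we set $\xi_{vs}=\sigma_s^{-1}\xi_v$ with probability $\vartheta$, and otherwise resample it uniformly. This law does not depend on a choice of roots, so the measure is invariant.

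Write $\mathbb E_z$ for expectation given $z$, and $\ell$ for distance in the forest, with $\vartheta^\infty=0$. If the path from $v$ to $v'$ has labels $s_1,\dots,s_j$, put $\sigma_{v,v'}=\sigma_{s_1}\cdots\sigma_{s_j}$. For a mean-zero function $u$ on $\Sigma$, possibly Hilbert-space-valued,
$$\mathbb E_z[u(\xi_{v'})\mid\xi_v]=\vartheta^{\ell(v,v')}(\sigma_{v,v'}u)(\xi_v). \tag{6}$$

There is an invariant orthogonal decomposition
$$L^2(Y_n(\mathcal G,\vartheta))=\mathbb R\oplus L_0^2(Z)\oplus\mathcal L\oplus\mathcal Q. \tag{7}$$
Here $\mathcal L$ is the closed span of the functions $a(z)u(\xi_v)$, with $a$ bounded and $u\in L_0^2(\Sigma)$, and $\mathcal Q$ is the remaining orthogonal complement.

Define
$$Y_n=Y_n(\mathcal T,\theta),\qquad Y_n'=Y_n(\mathcal F,t),\qquad H=\bigoplus_nL_0^2(Y_n').$$
Let $X$ be the Gaussian action associated with $H$. Thus there is an equivariant linear isometry $W:H\to L^2(X)$ whose values are centered Gaussian variables. Also $L^2(X)=\bigoplus_{j\ge0}X_j$, where the $j$th Wiener chaos $X_j$ is the $j$th symmetric power of $H$.

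### Spectral estimates

For $t^6\le\beta\le t$, say that a representation has *decay $\beta$* if it has a total set of vectors such that, for any two of them $\varphi,\psi$,
$$\big(g\mapsto\langle\varphi,g\psi\rangle\big)\in\ell^P(\Gamma)\quad\text{whenever }d\beta^P<1.$$
Decay $\beta$ is preserved by direct sums and by tensoring with an arbitrary representation. By Hölder's inequality, decays multiply under tensor products.

The next argument is a variant of one in [CHH].

**Lemma 3.** *In a representation with decay $\beta$, we have $\|M\|\le2\beta$.*

*Proof.* Put $P_0=\log d/\log(1/\beta)$, which exceeds $2$ for large $d$. For $P>P_0$ with conjugate exponent $P'$, interpolation between $\ell^1$ and $\ell^2$ gives $\|\mu^{*2j}\|_{P'}\le\rho^{4j/P}$. So a dense set of vectors $\varphi$ satisfies $\langle M^{2j}\varphi,\varphi\rangle\le C_{\varphi,P}\,\rho^{4j/P}$ for all $j$. The spectral theorem and (1) give
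$$\|M\|\le\rho^{2/P_0}\le\beta(4/p^2)^{1/P_0}\le2\beta$$
for large $d$. ∎

**Lemma 4.** *Let $\vartheta\in\{t,\theta\}$. In (7), $L_0^2(Z)$ has every decay, $\mathcal L$ has decay $\vartheta$, and $\mathcal Q$ has decay $\vartheta^2$.*

*Proof.* Mean-zero cylinder functions on $Z$ have finitely supported coefficients. For $P\ge1$,
$$\sum_g\big(\mathbb E\,\beta^{\ell(1,g)}\big)^P\le\sum_{j\ge0}(d\beta^P)^j. \tag{8}$$
Together with (6), this proves the assertion for $\mathcal L$.

Call a vertex set convex if its intersection with each tree is connected or empty. Bounded functions with the following property are total in $L^2$: there is a fixed finite $K\subset\Gamma$ such that, for each $z$, the function depends only on the spins in some convex set $A(z)\subseteq K$. Indeed, one can take a bounded function of $z$ and finitely many spins, and restrict it to the event that the convex hull of their vertices lies in $K$.

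For each $z$, subtract from such a function its projection onto the span of the constants and the single-spin functions in $A(z)$. The remainder is orthogonal to *all* single-spin functions. This is because the conditional expectation of a single-spin function given $\xi_A$ is a function of at most one spin in $A$. These remainders therefore form a total set in $\mathcal Q$.

Fix $z$, and let $\varphi,\psi$ be two such remainders, depending on convex sets $A,B$ at distance $l\geq1$. In each tree meeting both sets, let $a_i\in A$ and $b_i\in B$ be the closest vertices. By the Markov property, $\mathbb E_z[\varphi\psi]$ is unchanged if we condition $\varphi$ on $(\xi_{a_i})_i$ and $\psi$ on $(\xi_{b_i})_i$.

Expand these two conditional expectations using $L^2(\Sigma)=\mathbb R\oplus L_0^2(\Sigma)$ in each coordinate. Only terms with at least two mean-zero factors occur. The pairs $(\xi_{a_i},\xi_{b_i})$ are independent, so (6) gives
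$$|\mathbb E_z[\varphi\psi]|\le\vartheta^{2l}\,(\mathbb E_z\varphi^2\;\mathbb E_z\psi^2)^{1/2}.$$
Consequently, for a suitable finite $K$ and constant $C$,
$$|\langle\varphi,g\psi\rangle|\le C\sum_{v,v'\in K}\mathbb E\,\vartheta^{2\ell(v,gv')}.$$
Now apply (8). ∎

In particular, $H$ has decay $t$. So $L_0^2(X)$ has decay $t$, and $\bigoplus_{j\ge4}X_j$ has decay $t^4$. The decay estimates show that $X$ and $Y_n$ are mixing. They are free because they have Bernoulli factors with atomless base; for $X$, this holds because $H$ contains the regular representation.

## 4. A statistical test

A triple $(h,f,k)$ of real functions on a p.m.p. action *passes the test* if $h$ is $\{\pm1\}$-valued and:

* **(T1)** $\|Mh-\lambda_1h\|_2<\eta\lambda_1$;
* **(T2)** $\|Mk-\lambda_2f\|_2<\eta\lambda_2$ and $\|M(hk)-\lambda_2hf\|_2<\eta\lambda_2$;
* **(T3)** $\|k\|_2<2$, $\|f\|_4<2$ and $\|f\|_2>p/2$;
* **(T4)** $\|M(\varphi\otimes h)\|_2<\eta\lambda_2$ for $\varphi\in\{f,hf\}$.

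Condition (T4) refers to the tensor square of the Koopman representation:
$$\|M(\varphi\otimes h)\|_2^2=\frac1{d^2}\sum_{s,s'\in S}\langle s\varphi,s'\varphi\rangle\langle sh,s'h\rangle. \tag{9}$$
For triples with values in a fixed finite set, passing is therefore an open condition on the joint law of finitely many translates.

**Lemma 5.** *In $Y_n(\mathcal G,\vartheta)$, fix $z$ and let $N\subseteq S$ be the set of neighbours of $1$. Let $u_s$, for $s\in S$, be mean-zero functions from $\Sigma$ to a Hilbert space, of $L^2$-norm at most $1$. Then, in the $L^2$-norm conditional on $z$,*
$$\Big\|\frac1d\sum_{s\in S}u_s(\xi_s)-\frac\vartheta d\sum_{s\in N}(\sigma_su_s)(\xi_1)\Big\|\le\vartheta^{3/2}+\frac6{\sqrt d}.$$

*Proof.* The differences $u_s(\xi_s)-\vartheta(\sigma_su_s)(\xi_1)$, for $s\in N$, are orthogonal and have norm at most $1$. They contribute at most $1/\sqrt d$.

Now count ordered pairs in $S\setminus N$ at forest distance at most two. There are at most $d$ at distance zero, and at most $6d$ at distance one by (2). For a pair at distance two, the middle vertex $w$ is not $1$. After rooting the trees, $w$ is the parent of one member of the pair, and the other member lies in $S\cap wS$. This gives at most $12d$ pairs. By (6),
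$$\Big\|\frac1d\sum_{s\in S\setminus N}u_s(\xi_s)\Big\|^2\le\frac{19}d+\vartheta^3.\qquad\blacksquare$$

**Proposition 6.** *There is a finite set $\Omega\subset\{\pm1\}\times\mathbb R^2$ such that, for every $n$, some $\Omega$-valued triple on $X\times Y_n$ passes the test, with a positive margin independent of $n$.*

*Proof.* For $\omega\in G_n$, put
$$e_\omega=\frac{|G_n|\mathbf 1_{\{\omega\}}-1}{\sqrt{|G_n|-1}}\in L_0^2(G_n).$$
These are unit vectors with $\sum_\omega e_\omega=0$ and $\sigma e_\omega=e_{\sigma\omega}$ for $\sigma\in G_n$.

Let $\omega_v'$ be the $G_n$-coordinate of the spin at $v$ in $Y_n'$, so that $e_\omega\circ\omega_v'\in H$. Let $N$ and $N'$ be the neighbour sets of $1$ in the forests of $Y_n$ and $Y_n'$. On $X\times Y_n$, define
$$h=\varepsilon_1,\qquad k=W(e_{\omega_1}\circ\omega_1'),\qquad f=\frac1{\kappa td}\,W\Big(\sum_{s\in N}e_{\sigma_s^{-1}\omega_1}\circ\omega_s'\Big).$$
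Here $\varepsilon_1,\omega_1,N$ are evaluated at the point of $Y_n$, and the resulting Gaussian variables are evaluated at the point of $X$.

Lemma 5 gives $\|Mh-\theta|N|h/d\|_2\le\theta^{3/2}+o(1)$. With (3) and (4), this proves (T1).

Apply Lemma 5 to the $L^2(X)$-valued functions $u_s(\varepsilon,\omega)=W(e_\omega\circ\omega'_s)$, and then to $\varepsilon u_s$. Both norms in (T2) are at most $\theta^{3/2}+o(1)$, which proves (T2).

Clearly $\|k\|_2=1$. For fixed $N$ and $\omega$, Lemma 5 in $Y_n'$ gives
$$\Big\|\frac1d\sum_{s\in N}e_{\sigma_s^{-1}\omega}\circ\omega_s'-\frac td|N\cap N'|\,(e_\omega\circ\omega_1')\Big\|_H\le t^{3/2}+o(1).$$
The $L^2(Y_n')$-norm of $|N\cap N'|$ lies between $p|N|$ and $|N|$. So, given the point of $Y_n$, the function $f$ is a centered Gaussian with standard deviation between $p|N|/(\kappa d)-\eta$ and $|N|/(\kappa d)+\eta$. By (3),
$$\|f\|_2\ge p-2\eta,\qquad\|f\|_4\le3^{1/4}(1+2\eta).$$
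This proves (T3).

Given $z$, each of $h,f,hf$ is a mean-zero $L^2(X)$-valued function of $\xi_1$. By (2), all but $7d$ pairs $(s,s')$ have forest distance at least two for every $z$. So (6) bounds (9) by $4(\theta^4+7/d)$. This proves (T4).

All margins are independent of $n$. The functions $f,k$ are conditionally Gaussian with variances bounded independently of $n$. They can therefore be rounded to one fixed finite set, with uniformly arbitrarily small $L^4$-error. ∎

## 5. Functions of one spin with bounded rank

From now on the forest is $\mathcal T$. Put $\mathcal H=L^2(X)\otimes L^2(\{\pm1\})$. We view an element of $\mathcal H\otimes L_0^2(G_n)$ both as a function on $X\times\Sigma$ and as a Hilbert–Schmidt operator $L_0^2(G_n)\to\mathcal H$.

We use the mass transport principle: for an equivariant random transport on $\Gamma$, the expected mass sent from $1$ equals the expected mass received there.

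**Proposition 7.** *Suppose $D_n\ge Rd$. Let $\pi:Z\to\Gamma$ and $F:Z\to\mathcal H\otimes L_0^2(G_n)$ be measurable, with $\operatorname{rank}F(z)\le R$ and $\mathbb E\|F\|^4\le4^4$. Then the function $w(x,z,\xi)=F(z)(x,\xi_{\pi(z)})$ on $X\times Y_n$ satisfies*
$$\|Mw\|_2^2\le16\theta^3+o(1).$$
*The error term is independent of $R,n,\pi,F$.*

*Proof.* Put $\nu=\mu*\mu$, $\pi_g(z)=g\pi(g^{-1}z)$, and $F_g(z)=gF(g^{-1}z)$, where the outer $g$ acts on $L^2(X)$. By (6),
$$\|Mw\|_2^2=\sum_g\nu(g)\,\mathbb E\big[\theta^{\ell(\pi_1,\pi_g)}\langle F_1,\sigma_{\pi_1,\pi_g}F_g\rangle\big]. \tag{10}$$
Terms at distance at least three contribute at most $16\theta^3$.

**Discarding collisions.** Let $B_v=\{g:\pi_g=v\}$. Mass transport gives $\mathbb E|B_v|=1$, so these sets are almost surely finite. Put $q(g,v)=\sum_{g'\in B_v}\nu(g^{-1}g')$. Another application of mass transport gives
$$\mathbb E\sum_g\nu(g)\,q(1,\pi_g)=\sum_g\mu^{*4}(g)\,\mathbb P(\pi_1=\pi_g)=\mathbb E\sum_{g,g'\in B_1}\mu^{*4}(g^{-1}g')\le\rho^4.$$
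Let $\tau=d^{-7/4}$. Call $(g,g')$ *good* if $q(g,\pi_{g'})\le\tau$ and $q(g',\pi_g)\le\tau$. By Markov's inequality and symmetry, the event that $(1,g)$ is not good has $\nu\otimes\mathbb P$-measure at most $2\rho^4/\tau$. By Cauchy–Schwarz and (1), it contributes at most $16(2\rho^4/\tau)^{1/2}=o(1)$ to (10).

**Grouping by the selected vertices.** Let $T^v$ be the $B_1\times B_v$ matrix with entry $\nu(g^{-1}g')$ at good pairs and zero elsewhere. Its row and column sums are at most $\tau$, so $\|T^v\|\le\tau$. By mass transport, the remaining contribution to (10) is at most
$$\mathbb E\sum_{v:\,\ell(1,v)\le2}\Big|\sum_{g\in B_1,\ g'\in B_v}T^v_{g,g'}\langle F_g,\sigma_{1,v}F_{g'}\rangle\Big|. \tag{11}$$

Define positive operators on $L_0^2(G_n)$ by
$$A_v=\Big(\sum_{g\in B_v}F_g^*F_g\Big)^{1/2}.$$
Then $A_v(z)=A_1(v^{-1}z)$ and $\operatorname{rank}A_1\le R|B_1|$. Let $A$ denote $A_1$ regarded as an element of $L^2(Z)\otimes\mathrm{HS}$, where $\mathrm{HS}$ is the Hilbert–Schmidt space of $L^2_0(G_n)$. Mass transport gives $\|A\|^2=\mathbb E\|F\|^2\le16$.

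The column operator $(F_g)_{g\in B_v}$ has a polar decomposition $J_vA_v$. With $\sigma=\sigma_{1,v}$, the inner sum in (11) equals
$$\operatorname{tr}\big(A_1J_1^*(T^v\otimes 1)J_vA_v\sigma^{-1}\big).$$
Its absolute value is at most $\tau$ times the trace norm of $(\sigma A_v\sigma^{-1})A_1$. For positive matrices $U,V$, Hölder's inequality with Schatten exponents $4,2,4$, applied to $U^{1/2}(U^{1/2}V^{1/2})V^{1/2}$, gives
$$\|UV\|_{\mathrm{tr}}\le\big(\|U\|_{\mathrm{HS}}\|V\|_{\mathrm{HS}}\operatorname{tr}(UV)\big)^{1/2}.$$
These bounds are nonnegative, so we may enlarge the sum over forest paths of length $j$ to all words in $S^j$. Cauchy–Schwarz then bounds (11) by
$$\tau\sum_{j=0}^2d^j\,\|A\|\,\langle A,\widetilde M^jA\rangle^{1/2},\qquad\text{where }\ \widetilde M=\frac1d\sum_{s\in S}s\otimes\operatorname{Ad}\sigma_s. \tag{12}$$
The operator $\widetilde M$ is a self-adjoint contraction.

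**Using expansion and rank.** The representation $L_0^2(Z)$ embeds in a multiple of the regular representation. Taking pointwise norms over $\Gamma$ therefore shows that $\|\widetilde M\|\le\rho$ on $L_0^2(Z)\otimes\mathrm{HS}$. On constant matrices orthogonal to the $G_n$-invariant ones, its norm is at most $2/\sqrt d$ by (5).

The remaining component of $A$ is the positive matrix $A_0$ obtained by averaging $\mathbb EA_1$ over conjugation by $G_n$. Its eigenspaces are subrepresentations of $L_0^2(G_n)$, so they have dimension at least $D_n$. Hence
$$\|A_0\|_{\mathrm{HS}}\le\frac{\operatorname{tr}A_0}{\sqrt{D_n}}\le\frac{\mathbb E\big[\sqrt{R|B_1|}\,\|A_1\|_{\mathrm{HS}}\big]}{\sqrt{D_n}}\le\sqrt{\frac R{D_n}}\,\|A\|\le\frac{\|A\|}{\sqrt d}.$$
Thus $\|\widetilde MA\|\le(\rho+3/\sqrt d)\|A\|$. By (1), the expression (12) is at most
$$16\tau\big(1+d+d^2(\rho+3/\sqrt d)\big)=o(1).\qquad\blacksquare$$

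## 6. Step functions fail the test

We need a version of the Friedgut–Kalai–Naor theorem [FKN] for general independent summands. Such versions appear in [JOW, RS]. We include a short proof of the one we use.

**Lemma 8.** *Let $V_1,V_2,\dots$ be independent and centered, with summable variances, and put $\delta=\big\|\,|\sum_iV_i|-1\big\|_2$. Then, for some $i$,*
$$\sum_{j\ne i}\operatorname{Var}V_j\le32(\delta+\delta^2).$$

*Proof.* Split the sum into two subsums $A+B$, and take independent copies $A',B'$. Let $e$ be the sum of the distances of $A+B$, $A'+B$, $A+B'$, $A'+B'$ from $\{\pm1\}$. Then $\|e\|_2\le4\delta$.

Put $a=|A-A'|$ and $b=|B-B'|$. Three of the four values have mutual distances at least $\min(a,b)$, and two of those three have the same nearest sign. So $\min(a,b)\le e$, and therefore $\mathbb P(a>1)\,\mathbb P(b>1)\le16\delta^2$.

Say $\mathbb P(a>1)\le4\delta$. Since $\operatorname{dist}(a,\{0,2\})\le e$, we have $a\le e+2\cdot\mathbf 1_{\{a>1\}}$. This gives $\operatorname{Var}A\le c:=16(\delta+\delta^2)$.

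So every split has a side of variance at most $c$. Take the first $i$ with $\sum_{j\le i}\operatorname{Var}V_j>c$, or any $i$ if there is none. The terms before $i$, and the terms after $i$, each have total variance at most $c$. ∎

We also use the Carbery–Wright inequality [CW]. A nonzero Gaussian polynomial $Q$ of degree at most three satisfies
$$\mathbb P(|Q|\le\delta\|Q\|_2)\le C\delta^{1/3}, \tag{13}$$
with $C$ absolute. By approximation, this holds on $X_0\oplus\dots\oplus X_3$.

**Proposition 9.** *Suppose $D_n\ge2Rd$. No triple on $X\times Y_n$ that depends on $x\in X$ only through a fixed partition of $X$ into $R$ pieces passes the test.*

*Proof.* Suppose $(h,f,k)$ passes, and put $f'=hf$. The letter $\varphi$ ranges over $h,f,f'$, so $\|\varphi\|_4\le2$.

Write $a\approx b$ if $\|a-b\|_2\le C\eta^c$, for positive *absolute* constants $C,c$ that may change from line to line. We will prove $f'\approx0$. This contradicts $\|f'\|_2>p/2$ when $\eta$ is sufficiently small in terms of $p$.

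We repeatedly use the following consequence of Hölder's inequality: if $a\approx0$, $|a|\le2$ and $\|b\|_4\le4$, then $ab\approx0$.

By (T1)–(T3) and self-adjointness of $M$, every $w\in L^2$ satisfies
$$|\langle\varphi,w\rangle|\le\frac2\lambda\|Mw\|_2+\eta\|w\|_2, \tag{14}$$
where $\lambda=\lambda_1$ for $\varphi=h$ and $\lambda=\lambda_2$ otherwise.

**Step 1: $h$ is close to $\mathcal L$.** Lemmas 3 and 4 give the following bounds.

* On $L^2(X)\otimes(L_0^2(Z)\oplus\mathcal Q)$, we have $\|M\|\le2t^6$.
* On $L_0^2(X)\otimes\mathcal L$ and on $\bigoplus_{j\ge4}X_j$, we have $\|M\|\le2t^4$.

Apply (14) to the projections onto these invariant subspaces. We obtain
$$\varphi\approx\mathbb E[\varphi\mid x]+\varphi_L\quad\text{for }\varphi\in\{f,f'\},\qquad h\approx Q+h_L,$$
where $\varphi_L$, $Q$ and $h_L$ are the projections onto $L^2(X)\otimes\mathcal L$, onto $X_0\oplus\dots\oplus X_3$, and onto $\mathcal L$, respectively.

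By Fubini, there is $y\in Y_n$ such that $Q+h_L(y)$ is within $C\eta^c$ of a $\{\pm1\}$-valued function in $L^2(X)$. So, for some constant $a$, we have $\mathbb P(|Q-a|\le2C\eta^c)\ge3/8$. By (13), $Q\approx a$. Integrating (T1) gives $\mathbb EQ=\mathbb Eh\approx0$. Hence $Q\approx0$ and $h\approx h_L$.

**Step 2: $f$ and $f'$ are close to $L^2(X)\otimes\mathcal L$.** Put $h_Y=\mathbb E[h\mid y]$ and $f_X=\mathbb E[f\mid x]$. Then $|h_Y|\le1$, and $h_Y\approx h$ by Step 1. These conditional expectations are equivariant contractions, so (T4) gives
$$\|M(f_Xh_Y)\|_2=\|M(f_X\otimes h_Y)\|_2\le\|M(f\otimes h)\|_2<\eta\lambda_2.$$
By (14), $|\langle f',f_Xh_Y\rangle|\le4\eta$. On the other hand $f'h_Y\approx f'h=f$. Thus $\|f_X\|_2^2=\langle f,f_X\rangle\approx0$. The same argument applies with $f$ and $f'$ interchanged.

For all three functions we now have
$$\varphi\approx\varphi_L,\qquad\text{and hence}\qquad\mathbb E[\varphi\mid x,z]\approx0. \tag{15}$$

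**Step 3: replacing the spins by independent variables.** Root each tree at its first vertex in a fixed enumeration of $\Gamma$, and write $v^-$ for the parent of $v$. This step does not need equivariance.

On an enlarged probability space, realize the chain using independent uniform $\zeta_v\in\Sigma$ and independent coins of bias $\theta$. At a root, $\xi_v=\zeta_v$. Elsewhere, $\xi_v=\sigma_{v^-,v}^{-1}\xi_{v^-}$ if the coin at $v$ succeeds, and $\xi_v=\zeta_v$ otherwise.

For mean-zero $u$, put
$$\partial_vu=u(\xi_v)-\theta(\sigma_{v^-,v}u)(\xi_{v^-}),$$
omitting the second term at roots. Given $z$, the ranges of the maps $\partial_v$ are mutually orthogonal. Together they span the same space as the mean-zero single-spin functions. Moreover $\|\partial_vu\|^2\ge(1-\theta^2)\|u\|^2$. We can therefore write
$$\varphi_L=\sum_v\partial_v\varphi_v,$$
where $\varphi_v\in L_0^2(\Sigma)$ depends on $(x,z)$, and $h_v$ depends only on $z$.

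Condition on $(x,z)$. We have
$$\|\varphi_v(\xi_v)-\varphi_v(\zeta_v)\|^2\le2\theta\|\varphi_v\|^2. \tag{16}$$
The variable $\partial_v\varphi_v-\varphi_v(\zeta_v)$ is obtained from this difference by subtracting its mean over $\zeta_v$ and the coin at $v$. It depends only on the random inputs at $v$ and its ancestors. These variables are thus pairwise orthogonal and obey the bound in (16). Summing and integrating gives
$$\varphi\approx\sum_v\varphi_v(\zeta_v). \tag{17}$$

**Step 4: all three functions depend on the same spin.** Apply Lemma 8 to $\sum_vh_v(\zeta_v)$ for each $z$, using $|h|=1$, and integrate. Choosing the first suitable vertex gives a measurable $\pi:Z\to\Gamma$ with $h\approx h_\pi(\zeta_\pi)$.

Let $h^*\in\{\pm1\}$ be the sign of $h_\pi(\zeta_\pi)$. Then $h^*\approx h$. Also $m:=\mathbb E[h^*\mid z]$ satisfies $|m|\le1$ and $m\approx0$.

Put $\widehat\varphi=\sum_{v\ne\pi}\varphi_v(\zeta_v)$, and let $P$ be the identity minus $\mathbb E[\,\cdot\mid x,z,\zeta_\pi]$. By (17), $P\varphi\approx\widehat\varphi$. Since $f'\approx h^*f$ and $P$ commutes with multiplication by $h^*$,
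$$\widehat{f'}\approx h^*\widehat f. \tag{18}$$
Neither $\widehat f$ nor $\widehat{f'}$ involves $\zeta_\pi$. Integrating out that variable gives
$$\widehat{f'}\approx m\widehat f\approx m\,Pf\approx0,$$
where the last step uses $\|Pf\|_4\le4$. By (18), also $\widehat f\approx0$.

Using (16) and (17), we get $\varphi\approx\varphi_\pi(\zeta_\pi)\approx\varphi_\pi(\xi_\pi)$ for all three functions. Therefore
$$\varphi\approx\mathbb E[\varphi\mid x,z,\xi_\pi]. \tag{19}$$

**Step 5: only the sign of that spin matters.** Put
$$w=\mathbb E[\varphi\mid x,z,\xi_\pi]-\mathbb E[\varphi\mid x,z,\varepsilon_\pi].$$
Then $\|w\|_4\le4$, and $w$ has the form considered in Proposition 7. The rank there is at most $2R$, because $w$ depends on $x$ only through $R$ pieces and $\varepsilon_\pi$ takes two values. By Proposition 7 and (4),
$$\|Mw\|_2\le4\theta^{3/2}+o(1)\le\eta\lambda_2.$$
Now (14) gives $\|w\|_2^2=\langle\varphi,w\rangle\le6\eta$.

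Combining this with (15) and (19), we obtain
$$\varphi\approx a_\varphi\varepsilon_\pi,\qquad\text{where }\ a_\varphi=\mathbb E[\varphi\,\varepsilon_\pi\mid x,z].$$
Since $|a_h|\le1$ and $\varepsilon_\pi^2=1$,
$$f'=hf\approx a_h\varepsilon_\pi f\approx a_ha_f.$$
The last expression is a function of $(x,z)$. By (15), $f'\approx\mathbb E[f'\mid x,z]\approx0$, which is the required contradiction. ∎

## 7. Proof of Theorem B

For a finite set $\Omega$ and an action $Y$, let $\mathcal P_\Omega(Y)$ be the weak\* closure of the set of laws on $\Omega^\Gamma$ of the processes $(g\psi)_{g\in\Gamma}$, where $\psi:Y\to\Omega$ is measurable. This set depends only on $[Y]$. Convergence in $\mathcal W_\Gamma$ is equivalent to Hausdorff convergence of these sets for every finite $\Omega$; see [AE], [TD] and [BK, §10].

Pass to a subsequence along which $[Y_n]\to[Y_\infty]\in\mathcal{FW}_\Gamma$. We may also assume that the laws $\mathsf m_n\in\mathcal P_\Omega(X\times Y_n)$ of the triples from Proposition 6 converge to a law $\mathsf m$. The margins are uniform, so $\mathsf m$ passes the test.

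**The law $\mathsf m$ is not in $\mathcal P_\Omega(X\times Y_\infty)$.** Otherwise some $\Omega$-valued triple on $X\times Y_\infty$ passes. Step functions are dense, so we may take this triple to be $\Psi(\alpha(x),\beta(y))$, with $\alpha$ and $\beta$ finite-valued.

Since $[Y_n]\to[Y_\infty]$, there are functions $\beta_n$ on $Y_n$ whose process laws converge to that of $\beta$. Then $\Psi(\alpha(x),\beta_n(y))$ passes the test for all large $n$. The partition given by $\alpha$ is fixed and $D_n\to\infty$, so this contradicts Proposition 9. Conclusion 1 follows.

**The law $\mathsf m$ is ergodic.** Lemmas 3 and 4 give $\|M\|\le2t\le1/2$ on $L_0^2(X\times Y_n)$. So every continuous $\psi$ on $\Omega^\Gamma$ satisfies
$$\Big\|M\psi-\int\psi\,d\mathsf m_n\Big\|_{L^2(\mathsf m_n)}\le\frac12\Big\|\psi-\int\psi\,d\mathsf m_n\Big\|_{L^2(\mathsf m_n)}.$$
This inequality passes to $\mathsf m$, and then to all $\psi\in L^2(\mathsf m)$.

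**Density of the discontinuities.** Being ergodic, $\mathsf m$ is an extreme invariant measure. By Milman's converse to the Krein–Milman theorem, it lies outside the closed convex hull of $\mathcal P_\Omega(X\times Y_\infty)$. Choose a continuous $\Phi:\Omega^\Gamma\to\mathbb R$ whose $\mathsf m$-integral exceeds its maximum integral over that hull. Define
$$\operatorname{val}([Y])=\max_{\mathsf n\in\mathcal P_\Omega(Y)}\int\Phi\,d\mathsf n,\qquad b(\mathfrak c,\mathfrak c')=\operatorname{val}(\mathfrak c\times\mathfrak c').$$

The function $\operatorname{val}$ is continuous. It is also affine with respect to convex combinations of actions, that is, weighted disjoint unions. So $b$ is symmetric and affine in each variable. The step-function approximation above, applied in both variables, shows that $b$ is jointly lower semicontinuous. By the choice of $\Phi$,
$$\liminf_n b([X],[Y_n])>b([X],[Y_\infty]). \tag{20}$$

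Given $\mathfrak c\in\mathcal{FW}_\Gamma$ and $0<a<1/2$, put
$$\mathfrak c_n=(1-2a)\mathfrak c+a[X]+a[Y_n]\qquad(n\le\infty).$$
These classes are free, and $\mathfrak c_n\to\mathfrak c_\infty$. Expand $b$ affinely, and use (20) together with lower semicontinuity of the other terms. This gives
$$\liminf_n b([X],\mathfrak c_n)>b([X],\mathfrak c_\infty),\qquad\liminf_n b(\mathfrak c_n,\mathfrak c_n)>b(\mathfrak c_\infty,\mathfrak c_\infty).$$
Since $\operatorname{val}$ is continuous, both multiplication by $[X]$ and squaring are discontinuous at $\mathfrak c_\infty$. Finally, $\mathfrak c_\infty\to\mathfrak c$ as $a\to0$. This proves conclusion 2. ∎

## References

[AE] M. Abért, G. Elek, *The space of actions, partition metric and combinatorial rigidity*, arXiv:1108.2147.

[Be] A. Bernshteyn, *Multiplication of weak equivalence classes may be discontinuous*, Trans. Amer. Math. Soc. 372 (2019), 8091–8106.

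[BK] P. Burton, A. S. Kechris, *Weak containment of measure preserving group actions*, arXiv:1611.07921. Numbering as quoted in [Be].

[CW] A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).

[Co] R. Coulon, *A criterion for detecting trivial elements of Burnside groups*, arXiv:1211.4267.

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).

[EM] I. Epstein, N. Monod, *Non-unitarisable representations and random forests*, arXiv:0811.3422.

[FKN] E. Friedgut, G. Kalai, A. Naor, *Boolean functions whose Fourier transform is concentrated on the first two levels*, Adv. in Appl. Math. 29 (2002).

[G1] D. Gaboriau, *Coût des relations d'équivalence et des groupes*, Invent. Math. 139 (2000).

[G2] D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS 95 (2002).

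[JOW] J. Jendrej, K. Oleszkiewicz, J. O. Wojtaszczyk, *On some extensions of the FKN theorem*, Theory Comput. 11 (2015).

[LPS] A. Lubotzky, R. Phillips, P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).

[LO] W. Lück, D. Osin, *Approximating the first $L^2$-Betti number of residually finite groups*, J. Topol. Anal. 3 (2011).

[RS] A. Rubinstein, M. Safra, *Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input*, arXiv:1512.09045.

[Sh] V. L. Shirvanyan, *Embedding the group $B(\infty,n)$ in the group $B(2,n)$*, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

[TD] R. D. Tucker-Drob, *Weak equivalence and non-classifiability of measure preserving actions*, Ergodic Theory Dynam. Systems 35 (2015).
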